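\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Semidispersing billiards with moving scatterers]
{Sharp loss of memory for semidispersing billiards with moving scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the billiard in a rectangle with finitely many circular scatterers
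that move slowly, but otherwise arbitrarily. We prove that compositions of the
collision maps lose memory at rate $1/n$, and that this rate is attained
for every such motion.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_0,T_1,\ldots$ be transformations of a space $M$, and write
$T_{s,t}=T_{t-1}\circ\cdots\circ T_s$, with $T_{t,t}$ the identity.
The sequence \emph{loses memory} if, for any two sufficiently regular initial
distributions, the expectations of a regular observable $g\circ T_{0,n}$
approach each other as $n\to\infty$. Known rates are mostly of two kinds:
\begin{itemize}
\item exponential, for uniformly expanding or hyperbolic systems, including
dispersing billiards with moving scatterers~\cite{OSY,SYZ,DL23};
\item polynomial, for intermittent expanding maps~\cite{AHNTV,KL}.
\end{itemize}
Slowly mixing billiards are basic mechanical examples of intermittency, and
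neither theory covers them. To our knowledge, no rate of memory loss was known for
a time-dependent billiard whose static version mixes polynomially.
We find the optimal rate for the classical example, Sinai's billiard
in a rectangle.

Fix a rectangle $\Omega=[0,\ell_1]\times[0,\ell_2]$, radii
$a_1,\ldots,a_{k_0}>0$ with $k_0\ge1$, and a gap $d>0$.
A \emph{configuration} $Q=(o_1,\ldots,o_{k_0})$ is a choice of centres such that
the closed disks with these centres and radii lie in $\Omega$, at distance at
least $d$ from each other and from $\partial\Omega$. The configurations form a
compact set $\cQ$, which we assume nonempty.

Let $M=M_{\rm w}\cup M_{\rm d}$ be the space of outgoing unit vectors on the walls
and on the disks, with the usual coordinates $(r,\varphi)$ of arc length and angle
to the normal. It does not depend on $Q$, since we identify translated disks.
For every $Q$ the collision map $T_Q\colon M\to M$ preserves the probability
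measure $\mu$ proportional to $\cos\varphi\,dr\,d\varphi$.
A sequence $Q_0,Q_1,\ldots\in\cQ$ is \emph{$\eps$-slow} if each centre moves by
at most $\eps$ per step. We set $T_t=T_{Q_t}$.
Let $\|\cdot\|_\eta$ be the sum of the supremum norm and the largest
$\eta$-H\"older seminorm over the walls and disks.

\begin{thm}\label{thm:upper}
For each $\eta\in(0,1]$ there are $\eps,C>0$ such that for every $\eps$-slow
sequence, all $\eta$-H\"older $f,g\colon M\to\bR$ and all $n\ge1$,
\[
\Bigl|\int f\cdot g\circ T_{0,n}\,d\mu-\int f\,d\mu\int g\,d\mu\Bigr|
\le \frac{C\|f\|_\eta\|g\|_\eta}{n}.
\]
\end{thm}

In particular, any two initial distributions with H\"older densities give
expectations of $g\circ T_{0,n}$ that differ by $O(1/n)$.
No slow motion of the disks improves on this.

\begin{thm}\label{thm:lower}
There are a smooth function $f\colon M\to[0,1]$ and constants $\eps,c,n_0>0$
such that for every $\eps$-slow sequence and all $n\ge n_0$,
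\[
\int f\cdot f\circ T_{0,n}\,d\mu-\Bigl(\int f\,d\mu\Bigr)^2\ge\frac cn .
\]
\end{thm}

\begin{rmk}
The speed $\eps$ does not depend on $n$. The disks may travel across the table,
opening and closing corridors, and their motion need not be periodic, stationary
or convergent.
\end{rmk}

Section~\ref{sec:disc} compares these theorems with earlier work.
Section~\ref{sec:setup} states a more technical result, Theorem~\ref{thm:main},
and derives both theorems from it. Its proof occupies
Sections~\ref{sec:proof} and~\ref{sec:geom}.

\section{Discussion}\label{sec:disc}

\subsection{Theorem~\ref{thm:upper}}
For a fixed table, Chernov and Zhang proved the bound
$O(n^{-1}\log^2n)$ in~\cite{CZ05} and removed the logarithm in~\cite{CZ08}.
We take from these works only the following consequence
of~\cite[Theorem~1]{CZ05}:
\begin{equation}\label{eq:mix}
\text{for each $Q\in\cQ$, the map $T_Q$ is mixing with respect to $\mu$.}
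\end{equation}

Memory loss with slowly moving scatterers was established by Stenlund, Young and
Zhang~\cite{SYZ}. Demers and Liverani~\cite{DL23} allow occasional large jumps;
see also their survey~\cite{DL26}. Both papers treat dispersing billiards with
finite horizon. The perturbation theory of Demers and Zhang~\cite{DZ13} allows
infinite horizon, but it concerns maps that count only collisions with strictly
convex scatterers and mix exponentially.

One cannot reduce our problem to such maps by inducing on $M_{\rm d}$.
The number of wall collisions between returns depends on the orbit, so different
orbits see different sequences of induced maps. The motion also changes the tail
of the return time. For a fixed table this tail is $O(n^{-2})$. Now take one disk,
move it left by $\eps$ after time $0$, and keep it there. Consider rays that leave
its rightmost cap of depth $\eps/2$ at time $0$, within an angle $c\eps/n$ of the
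vertical. They miss the disk for $n$ steps and have measure at least $c\eps^2/n$.
So the first return time need not even be integrable on $M_{\rm d}$.

\subsection{Theorem~\ref{thm:lower}}
For a fixed table, Bruin, Melbourne and Terhesiu~\cite{BMT} obtained exact
asymptotics of order $1/n$ by operator renewal theory, which requires a single
map. Our lower bound is less precise, but it is uniform over all slow sequences.

\subsection{Method}
We discard orbits that make a flight of length comparable to $n$, and give the
remaining flights an exponential weight with rate of order $n^{-1}\log n$.
Truncation of this kind goes back to Fuk and Nagaev, and was used for stationary
dynamics by Melbourne~\cite{M09} and Melbourne and Terhesiu~\cite{MT}.
The use of curves with densities and of a growth lemma is standard~\cite{CM,CD}.
Our three norms are modelled on those of~\cite{DL08,DZ11}.
We use densities of bounded variation, in the spirit of Rychlik~\cite{R}, and
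so need no homogeneity strips. The compactness argument of Lemma~\ref{lem:mixing}
follows~\cite{SYZ}.

Two further ingredients deal with the motion. One is a growth lemma for long
flights through moving corridors. The other is an average over observation times,
which replaces the renewal theorem.

We treat only circular scatterers, and time counts collisions.
Slowness is used twice, in Proposition~\ref{prop:dir} and Lemma~\ref{lem:mixing}.

\section{Setup and results}\label{sec:setup}

Fix $\eta\in(0,1]$. Unless a subscript says otherwise, $C$ and $c$ denote positive
constants depending only on $\eta$, $\Omega$, $d$ and the radii.

\subsection{Curves and pairs}
Let $e=e(\omega)=(\cos\omega,\sin\omega)$ and $e^\perp=e(\omega+\pi/2)$.
Consider a disk with centre $o$ and radius $a$. We describe an outgoing vector at
its boundary point $q$ by its direction $\omega$ and by $p=(q-o)\cdot e^\perp$.
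Then
\[
q=o+pe^\perp+ye,\qquad y=\sqrt{a^2-p^2},
\]
and $\mu$ is proportional to $d\omega\,dp$ on $M_{\rm d}$. Put
\[
a_*=\max_j a_j,\qquad \Lambda=1+2d/a_*,\qquad D=4a_*/(1-\Lambda^{-3}).
\]

\begin{defn}
A \emph{curve} is the graph $W\subset M_{\rm d}$ of a $C^2$ function
$p\colon I\to(-a,a)$, where $I\subset\bR$ is an open interval of length at most
$2\pi$, such that
\[
-y\le p'\le0,\qquad |p''|\le D .
\]
A \emph{fan} is the set of all outgoing vectors at one boundary point,
parametrized by $\omega\in I$.
A \emph{pair} $(W,\rho)$ consists of a curve or a fan $W$ and a function
$\rho\colon\bR\to\bR$ of bounded variation that vanishes outside $I$.
It is a \emph{disk pair} if $W$ is a curve.
\end{defn}

Horizontal segments $p=\text{const}$ are curves, and so are fans on disks, for
which $p'=-y$ and $p''=-p$. Translates of curves in $\omega$ are curves.
For a fan on a wall we set $o=q$ and $a=p=y=0$.
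We write $\int_W\rho h$ for the integral of $\rho h$ along $W$ with respect to
$d\omega$.

Fix $\alpha\in[3/4,1)$ with $\alpha>1-\eta$, and let
\[
m=m(\rho)=\int|\rho|\,d\omega,\qquad Z=Z(\rho)=\Var_{\bR}\rho,\qquad
|\rho|_\alpha=m^\alpha Z^{1-\alpha}.
\]
Functions that agree almost everywhere are identified. We often use that
$\sup|\rho|\le Z/2$, that $m\le\pi Z$, and that $Z(\rho1_J)\le Z(\rho)$ for every
interval $J$.

\subsection{One flight}
For $x\in M$ let
\[
\tau_t(x)=\inf\{n\ge1:T_{t,t+n}x\in M_{\rm d}\},\qquad F_tx=T_{t,t+\tau_t(x)}x .
\]
Orbits that graze a disk, hit a corner or never return meet each curve or fan in
a countable set, and we ignore them.
The next three propositions are proved in Section~\ref{sec:geom}.

\begin{prop}\label{prop:dir}
There are $\eps_0>0$ and a finite set $\cE$ of directions with the following
property. For every $\eps_0$-slow sequence, $\tau_t(x)\ge R$ implies that the
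direction of $x$ is within $C/R$ of $\cE$. In particular,
$\mu(\tau_t\ge R)\le C/R$.
\end{prop}

From now on all sequences are $\eps_0$-slow.

\begin{prop}\label{prop:growth}
There are $\theta\in(0,1)$ and $C_0>0$ such that the following holds for every
pair $(W,\rho)$ and every $t$. Up to a countable set, $I$ is a union of disjoint
open intervals $I_i$, called \emph{pieces}, on which $\tau_t$ has a constant value
$\tau_i$. The map $F_t$ carries $W|_{I_i}$ bijectively onto a curve $W_i$, and
carries $\rho1_{I_i}\,d\omega$ to $\rho_i\,d\omega$, where $(W_i,\rho_i)$ is a
disk pair. Moreover $\sum_im(\rho_i)=m$, and for all $R\ge1$:
\begin{enumerate}[label=(\alph*)]
\item $\#\{i:\tau_i\le R\}\le CR$;
\item $\sum_{\tau_i\ge R}Z(\rho_i)\le CR^{-1/2}Z$;
\item $\sum_iZ(\rho_i)\le\theta Z+C_0m$.
\end{enumerate}
\end{prop}

Two curves on the same disk are \emph{$\Delta$-close} if they are graphs over the
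same interval and $\sup|p-\tilde p|\le\Delta$.

\begin{prop}\label{prop:match}
There are $\Delta_0\in(0,1)$ and $\Lambda_1>1$ with the following property.
Let $(W,\rho)$ be a disk pair and let $\tW$ be $\Delta$-close to $W$, with
$0<\Delta\le\Delta_0$. Put $\delta=\Delta^{1/2}$. Let $I_i$ be a piece of $W$ with
$\tau_i\le\Delta^{-1/8}$, and let $J_i$ be $I_i$ without the closed
$\delta$-neighbourhoods of its endpoints. Then $\tau_t=\tau_i$ on $\tW|_{J_i}$,
and for every bounded measurable $u$,
\[
\int_W\rho1_{J_i}\,u\circ F_t-\int_{\tW}\rho1_{J_i}\,u\circ F_t
=\int_{V_i}\psi_iu-\int_{\widetilde V_i}\psi_iu+\int_{\tW_i}\chi_iu .
\]
Here $V_i$ and $\widetilde V_i$ are $(\Delta/\Lambda_1)$-close curves, $\psi_i$ is
the restriction of $\rho_i$ to an interval, and $(\tW_i,\chi_i)$ is a disk pair with
$m(\chi_i)\le C\delta Z$ and $Z(\chi_i)\le CZ$.
\end{prop}

\subsection{Truncated observables}
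Fix a large final time $N$ and let $L=\lfloor(1-\alpha)N/12\rfloor$.
For $0\le t\le N$, let
\[
X_t=\{x\in M:\tau_u(T_{t,u}x)>L\text{ for some }t\le u\le N-L\}.
\]
An orbit starting in $X_t$ has $\tau_u>\lfloor L/2\rfloor$ at some time
$u\in[t,N]$ divisible by $\lfloor L/2\rfloor$. There are boundedly many such times.
Proposition~\ref{prop:dir} and the invariance of $\mu$ therefore give
\begin{equation}\label{eq:X}
\mu(X_t)\le C/N .
\end{equation}
Let $g$ be $\eta$-H\"older with $\int g\,d\mu=0$, and define
\[
h_t=1_{M\setminus X_t}\cdot g\circ T_{t,N}.
\]

\begin{thm}\label{thm:main}
There are $\eps,C,N_0>0$, independent of $g$, such that for every $\eps$-slow
sequence, every $N\ge N_0$ and every pair $(W,\rho)$,
\[
\Bigl|\int_W\rho h_0\Bigr|\le C|\rho|_\alpha
\Bigl(\frac{\|g\|_\infty}{N}+\frac{\|g\|_\eta}{N^2}\Bigr).
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:upper}}
We may assume that $\int g\,d\mu=0$ and $n=N\ge N_0$. By~\eqref{eq:X} it is enough
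to bound $\int fh_0\,d\mu$. The measure $f\mu$ is a constant times an integral over
$r$ of fans with densities $\rho=f\cos\varphi$. Extended by zero, each such $\rho$
is $\eta$-H\"older on $\bR$. Mollify it at the scales $2^{-k}$, take successive
differences and restrict to $I$. This gives a uniformly convergent series
$\rho=\sum_{k\ge0}\rho^{(k)}$ with
\[
\sup|\rho^{(k)}|\le C2^{-\eta k}\|f\|_\eta,\qquad
Z(\rho^{(k)})\le C2^{(1-\eta)k}\|f\|_\eta .
\]
Hence $|\rho^{(k)}|_\alpha\le C2^{(1-\alpha-\eta)k}\|f\|_\eta$, which is summable.
Theorem~\ref{thm:main} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Take $\eta=1$. Fix a smooth $\chi\colon\bR\to[0,1]$ equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. For small $\delta>0$, let $f=\chi(\varphi/\delta)$ on the two
horizontal walls and $f=0$ elsewhere. Put $g=f-\int f\,d\mu$, so that
$\|g\|_\infty\le1$. The correlation at time $N$ equals
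\begin{equation}\label{eq:lower}
\int fh_0\,d\mu-\int f\,d\mu\int_{X_0}f\,d\mu+\int_{X_0}f\cdot f\circ T_{0,N}\,d\mu .
\end{equation}
On each fan, $f\cos\varphi$ has $m\le C\delta$ and $Z\le C$.
By Theorem~\ref{thm:main} and~\eqref{eq:X}, the first two terms are at most
$C\delta^\alpha N^{-1}+C_\delta N^{-2}$ in absolute value.

Consider points on the bottom wall, at distance between $d/3$ and $2d/3$ from the
left wall, with $|\tan\varphi|\le d/(4\ell_2N)$. They form a set of measure at least
$c/N$. For $N$ steps they bounce between the horizontal walls within distance $d$
of the left wall, where there are never any disks. So they belong to $X_0$, and
they satisfy $f=f\circ T_{0,N}=1$ once $N$ is large. The last term
of~\eqref{eq:lower} is thus at least $c/N$, with $c$ independent of $\delta$.
Choose $\delta$ small and then $N$ large. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

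The argument has four steps.
\begin{enumerate}
\item \emph{Weights, Lemma~\ref{lem:tilt}.} The growth lemma survives an
exponential weight on flights of length at most $L$.
\item \emph{Regularity, Lemma~\ref{lem:norms}.} Let $A$ be the weighted size of
the integrals of $h_t$ along curves. It also controls how these integrals
depend on the curve and on the density.
\item \emph{Finite rank, Lemma~\ref{lem:rank}.} Up to a small multiple of $A$,
the function $h_t$ is therefore described by finitely many averages.
\item \emph{Mixing, Lemmas~\ref{lem:avg} and~\ref{lem:mixing}.} Each of these
averages is close to $\int h_t\,d\mu=O(1/N)$. This yields $A\le A/2+C$.
\end{enumerate}
We assume that $g\ne0$. The definition of $h_t$ gives
\begin{equation}\label{eq:rec}
h_t=\begin{cases}
h_{t+\tau_t}\circ F_t, & \tau_t\le\min\{L,N-t\},\\
0, & t\le N-L\text{ and }\tau_t>L,\\
g\circ T_{t,N}, & t>N-L\text{ and }\tau_t>N-t.
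\end{cases}
\end{equation}

\subsection{Weights}
Set
\[
\lambda=\frac{(1-\alpha)\log L}{4L},\qquad
w(t)=\frac{\|g\|_\infty}{N}+\|g\|_\eta\,e^{-\lambda(N-3L-t)} .
\]
Then $w(t+n)\le e^{\lambda n}w(t)$ for $n\ge0$, and $w(t)\ge\|g\|_\eta$ for
$t\ge N-3L$. Since $\lambda(N-3L)\ge2\log L$, and by~\eqref{eq:X},
\begin{equation}\label{eq:w}
w(0)\le\frac{\|g\|_\infty}{N}+\frac{C\|g\|_\eta}{N^2},\qquad
\Bigl|\int h_t\,d\mu\Bigr|\le Cw(t).
\end{equation}
The function $x^{-1}\log x$ decreases for $x\ge3$, so
\begin{equation}\label{eq:tilt}
e^{\lambda n/(1-\alpha)}\le2n^{1/4}\qquad\text{for }1\le n\le L .
\end{equation}

Let $\beta=\min\{1/16,\eta/2\}$ and $\theta_1=(1+\theta)/2$. Fix $K\ge1$ such that
$\theta_2=(1+C_0/K)\Lambda_1^{-\beta}<1$, and write $\|\rho\|_*=Z+Km$.

\begin{lem}\label{lem:tilt}
For large $N$ and every pair, in the notation of Proposition~\ref{prop:growth},
\[
\sum_{\tau_i\le L}e^{\lambda\tau_i}|\rho_i|_\alpha
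\le m^\alpha(\theta_1Z+C_0m)^{1-\alpha},\qquad
\sum_{\tau_i\le L}e^{\lambda\tau_i}\|\rho_i\|_*\le(1+C_0/K)\|\rho\|_* .
\]
\end{lem}

\begin{proof}
Split the pieces at $\tau_i=R$, and sum over dyadic ranges above $R$.
By~\eqref{eq:tilt} and Proposition~\ref{prop:growth}(b),
\[
\sum_{\tau_i\le L}\bigl(e^{\lambda\tau_i/(1-\alpha)}-1\bigr)Z(\rho_i)
\le C\bigl(e^{\lambda R/(1-\alpha)}-1+R^{-1/4}\bigr)Z .
\]
As $\lambda\to0$ when $N\to\infty$, the left side is at most $\zeta Z$ for any
prescribed $\zeta>0$ and all large $N$. Take $\zeta=(1-\theta)/(1+\pi K)$.
The first bound follows from Proposition~\ref{prop:growth}(c) and H\"older's
inequality. Since $m(\rho_i)\le\pi Z(\rho_i)$, the second sum is at most
$\theta Z+(C_0+K)m+(1+\pi K)\zeta Z=Z+(C_0+K)m$.
\end{proof}

\subsection{Regularity}
Let $A$, $S$ and $U$ be the least constants such that
\begin{gather*}
\Bigl|\int_W\rho h_t\Bigr|\le Aw(t)Z,\qquad
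\Bigl|\int_W\rho h_t\Bigr|\le Sw(t)|\rho|_\alpha,\\
\Bigl|\int_W\rho h_t-\int_{\tW}\rho h_t\Bigr|\le Uw(t)\|\rho\|_*\Delta^\beta
\end{gather*}
for all $0\le t\le N$, all disk pairs $(W,\rho)$, all $\Delta>0$ and all $\tW$ that
are $\Delta$-close to $W$. The constants $A$ and $S$ are finite because
$|h_t|\le Nw(t)$.

\begin{lem}\label{lem:norms}
For large $N$ we have $S+U\le C(A+1)$.
\end{lem}

\begin{proof}
Fix $\xi>0$ with $\theta_1+C_0\xi<1$. If $t>N-L$, then
$|\int_W\rho h_t|\le w(t)m\le\pi w(t)|\rho|_\alpha$. If $m\ge\xi Z$, then
$|\int_W\rho h_t|\le A\xi^{-\alpha}w(t)|\rho|_\alpha$. In the remaining case,
\eqref{eq:rec} and Lemma~\ref{lem:tilt} give
\[
\Bigl|\int_W\rho h_t\Bigr|\le(\theta_1+C_0\xi)^{1-\alpha}Sw(t)|\rho|_\alpha .
\]
Since $S$ is finite, $S\le\max\{\pi,A\xi^{-\alpha}\}$.

Let $U_t$ be the least constant in the definition of $U$ for a given $t$.
For $\Delta>\Delta_0$ the constant $2A\Delta_0^{-\beta}$ suffices.
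Suppose that $\Delta\le\Delta_0$, and put $\delta=\Delta^{1/2}$ and
$R=\Delta^{-1/8}$. We split $I$ using the intervals $J_i$ of
Proposition~\ref{prop:match}.

\emph{The complement of the $J_i$.}
By Propositions~\ref{prop:dir} and~\ref{prop:growth}(a), it consists of at most $CR$
intervals of total length at most $C/R+CR\delta\le C/R$. The restriction of $\rho$
to it has $m\le CZ/R$ and variation at most $CRZ$. On either curve, its contribution
is at most
\[
CSw(t)R^{1-2\alpha}Z\le CSw(t)\Delta^{1/16}Z .
\]

\emph{Intervals in the first case of~\eqref{eq:rec}.}
Apply Proposition~\ref{prop:match} with $u=h_{t+\tau_i}$.
By Lemma~\ref{lem:tilt}, the terms with $\psi_i$ contribute at most
$\theta_2\max_{s>t}U_s\cdot w(t)\|\rho\|_*\Delta^\beta$.
There are at most $CR$ terms with $\chi_i$, so by~\eqref{eq:tilt} they contribute
at most
\[
CSw(t)R^{5/4}\delta^{3/4}Z\le CSw(t)\Delta^{1/16}Z .
\]

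\emph{Intervals in the second case.} Here $h_t=0$ on both curves.

\emph{Intervals in the third case.}
Now $N-t<R$ and $w(t)\ge\|g\|_\eta$. If $t=N$, corresponding points of the two
curves are within $C\delta$ in the coordinates $(r,\varphi)$. If $t<N$, unfold
the rectangle as in Section~\ref{sec:unfold}. Corresponding points give parallel
rays at distance at most $\Delta$. Exclude directions within $\delta$ of the axes.
Exclude also those $\omega$ for which the ray of $W$ passes within $\Delta$ of one
of the $O(R^2)$ vertices at distance at most $CR$. By Lemma~\ref{lem:ahead}, the
excluded set has length at most $C(\delta+R^2\Delta)\le C\delta$. For other $\omega$
the two rays cross the same first $N-t$ edges, in the same direction, at points
within $C\Delta/\delta=C\delta$ of each other. The total contribution is at most
$C\|g\|_\eta\delta^\eta Z\le Cw(t)\Delta^{\eta/2}Z$.

We have shown that $U_t\le\theta_2\max_{s>t}U_s+C(A+1)$, where the maximum is zero
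for $t=N$. Backward induction on $t$ gives $U\le C(A+1)$.
\end{proof}

\subsection{Finite rank approximation}

\begin{lem}\label{lem:rank}
For each $\zeta>0$ there are a finite partition $\cP$ of $M_{\rm d}$ into rectangles
in the coordinates $(\omega,p)$, and bounded probability densities $f_P$,
$P\in\cP$, with the following properties. They depend neither on $N$ and $g$ nor
on the sequence. Each $f_P$ is supported on $M_{\rm d}$ and is Lipschitz in
$\omega$, uniformly in $p$. With
\[
\Pi h=\sum_{P\in\cP}\Bigl(\int f_Ph\,d\mu\Bigr)1_P ,
\]
we have, for large $N$, all $0\le t\le N$ and all disk pairs,
\[
\Bigl|\int_W\rho\,(h_t-\Pi h_t)\Bigr|\le\zeta(A+1)w(t)Z,\qquad
\sup|\Pi h_t|\le C_\zeta Aw(t).
\]
\end{lem}

\begin{proof}
For small $v>0$ let $h^v_t(\omega,p)=v^{-1}\int_0^vh_t(\omega+u,p)\,du$.
Then $\int_W\rho h_t^v$ is the average over $u\in[0,v]$ of the integrals of $h_t$
over the translates of $(W,\rho)$ by $u$. Over $I'=I\cap(I+u)$, the translated curve
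is $a_*u$-close to $W$. The densities $\rho-\rho1_{I'}$ and
$\rho(\cdot-u)-\rho1_{I'}$ have $m\le CuZ$ and variation at most $2Z$.
By Lemma~\ref{lem:norms},
\[
\Bigl|\int_W\rho\,(h_t-h^v_t)\Bigr|\le C(A+1)w(t)v^\beta Z .
\]

The value $h_t^v(\omega,p)$ is the integral of $h_t$ over a horizontal curve with
density $v^{-1}1_{(\omega,\omega+v)}$. Hence $|h^v_t|\le2Aw(t)/v$.
Using $S$ for changes of $\omega$ and $U$ for changes of $p$, we see that
$h_t^v$ oscillates by at most $C(A+1)w(t)v_1^\beta/v$ on a rectangle of diameter
$v_1\le v$.

Let $\cP$ consist of rectangles of diameter at most $v_1$, and set
\[
f_P(\omega,p)=\frac1{v\mu(P)}\int_0^v1_P(\omega-u,p)\,du .
\]
Then $\int f_Ph_t\,d\mu$ is the average of $h_t^v$ over $P$.
Choose $v$ small, and then $v_1$.
\end{proof}

\subsection{Averaging and mixing}
Let $j_s(x)=\inf\{j\ge0:T_{s,s+j}x\in M_{\rm d}\}$. Given $R\ge1$, and $\cP$ and $\Pi$
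from Lemma~\ref{lem:rank} with accuracy $\zeta$, define
\begin{gather*}
E(s,j,P)=\{x:j_s(x)=j,\ T_{s,s+j}x\in P\},\\
\phi_s=\sum_{0\le j<R}\ \sum_{P\in\cP}\Bigl(\int f_Ph_{s+j}\,d\mu\Bigr)1_{E(s,j,P)} .
\end{gather*}
Call a bounded probability density $f$ \emph{admissible} if $f\mu$ is an integral of
nonnegative pairs whose variations have a finite integral. The density $1$ is
admissible, by means of fans. The densities of Lemma~\ref{lem:rank} are
admissible, by means of horizontal curves.

\begin{lem}\label{lem:avg}
For each admissible $f$ there is $C_f$ with the following property.
Let $\zeta>0$, let $R,n\ge1$ be integers, and let $N$ be large depending on $R$ and
$n$. Then for $t\le N-3L$,
\[
\Bigl|\int fh_t\,d\mu-\frac1n\sum_{s=t+n+1}^{t+2n}\int f\cdot\phi_s\circ T_{t,s}\,d\mu\Bigr|
\le C_f\bigl(R\zeta+R^{-1/2}\bigr)(A+1)w(t).
\]
\end{lem}

\begin{proof}
Take $N$ so large that $2n+R\le L$ and $e^{\lambda(2n+R)}\le2$.
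Start with one of the pairs $(W,\rho)$ that make up $f\mu$, and apply
Proposition~\ref{prop:growth} repeatedly. Each pair of generation $k$ has constant
times $t=u_0<u_1<\cdots<u_k$, where $u_1,\ldots,u_k$ are its collision times with
disks. By part~(c), the variations in any one generation sum to at most $CZ$.
By part~(b), those with $u_k-u_{k-1}\ge R'$ sum to at most $CR'^{-1/2}Z$.

Fix $s\in(t+n,t+2n]$, and stop each orbit in the generation $k$ with
$u_{k-1}<s\le u_k$. Then $k\le2n$, and the overshoot $j=u_k-s$ equals
$j_s\circ T_{t,s}$. All earlier flights are shorter than $L$.
By~\eqref{eq:rec}, $\int_W\rho h_t$ is the sum of the integrals of $h_{s+j}$ over
the stopped pairs with $u_k-u_{k-1}\le L$. We average this identity over $s$.

Pairs with $j<R$ automatically satisfy $u_k-u_{k-1}\le L$. On them we replace
$h_{s+j}$ by $\Pi h_{s+j}$, which produces $\phi_s\circ T_{t,s}$.
A given pair occurs with $j<R$ for at most $R$ values of $s$, and there are at most
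$2n$ generations. By Lemma~\ref{lem:rank}, the averaged error is at most
$CR\zeta(A+1)w(t)Z$.

Next consider pairs with $R'\le j<2R'$ and $u_k-u_{k-1}\le L$, where
$R'=R,2R,4R,\ldots$ Such a pair has $u_k-u_{k-1}\ge R'$ and occurs for at most $R'$
values of $s$. So the averaged sum of their variations is at most $CR'^{1/2}Z$.
Now integrate over the initial pairs. For each $s$, the total mass of these pairs
is at most $\sup f\cdot\mu(j_s\ge R')\le C_f/R'$, because $T_{t,s}$ preserves $\mu$.
By~\eqref{eq:tilt}, $w(s+j)\le CR'^{1/16}w(t)$.
The definition of $S$ and H\"older's inequality bound their contribution by
\[
C_fSw(t)\,R'^{\,1/16-\alpha+(1-\alpha)/2}\le C_fSw(t)R'^{-1/2}.
\]
Sum over $R'$ and use Lemma~\ref{lem:norms}.
\end{proof}

\begin{lem}\label{lem:mixing}
Fix $R$, $\cP$, a number $\zeta'>0$ and finitely many bounded probability densities
$f$. There are $\eps>0$ and $n_1$ such that for every $\eps$-slow sequence and every
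$t$, some $n\in[1,n_1]$ satisfies
\[
\Bigl|\int f\cdot1_{E(s,j,P)}\circ T_{t,s}\,d\mu-\mu(E(s,j,P))\Bigr|<\zeta'
\]
for all these $f$, all $s\in(t+n,t+2n]$, all $j<R$ and all $P\in\cP$.
\end{lem}

\begin{proof}
For the constant sequence $Q$, the sets $E(s,j,P)$ do not depend on $s$.
By~\eqref{eq:mix}, the inequalities hold with some $n=n(Q)$.
The finitely many quantities involved depend continuously on
$Q_t,\ldots,Q_{t+2n+R}$. Indeed, almost every finite orbit avoids tangencies,
corners and the boundaries of the rectangles $P$. Such an orbit depends continuously
on the configurations, and dominated convergence applies.

So the inequalities persist when all these configurations are within some $r(Q)>0$
of $Q$. Cover $\cQ$ by finitely many balls of radii $r(Q)/2$. Take $\eps$ smaller
than $r(Q)/(4n(Q)+2R)$ for each of their centres, and let $n_1$ be the largest of the
corresponding $n(Q)$.
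\end{proof}

\subsection{End of the proof}
We choose the parameters in the following order, all independently of $N$ and $g$.
\begin{itemize}
\item Apply Lemma~\ref{lem:rank} with accuracy $1/4$. Let $\mathcal F$ consist of
the resulting densities and the density $1$.
\item Choose $R$, and then $\zeta$, so that $C_f(R\zeta+R^{-1/2})\le1/50$ for all
$f\in\mathcal F$. Define $\phi_s$ using this $R$ and $\zeta$.
\item For large $N$, the absolute values of the coefficients of $\phi_s$ sum to at
most $C_{R,\zeta}Aw(t)$, by Lemma~\ref{lem:rank}. Take $\zeta'=1/(50C_{R,\zeta})$.
\item Take $\eps\le\eps_0$ and $n_1$ from Lemma~\ref{lem:mixing}. Then take $N_0$
large enough for all $n\le n_1$.
\end{itemize}

Let $t\le N-3L$ and $f\in\mathcal F$, and let $n$ be given by
Lemma~\ref{lem:mixing}. Apply Lemma~\ref{lem:avg} to $f$ and to $1$, and compare the
two sums by Lemma~\ref{lem:mixing}. We obtain
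\[
\Bigl|\int fh_t\,d\mu-\int h_t\,d\mu\Bigr|\le\tfrac3{50}(A+1)w(t).
\]
Together with~\eqref{eq:w}, Lemma~\ref{lem:rank} and $m\le\pi Z$, this shows that
every disk pair satisfies
\[
\Bigl|\int_W\rho h_t\Bigr|
\le\Bigl[\Bigl(\frac14+\frac{3\pi}{50}\Bigr)(A+1)+C\Bigr]w(t)Z
\le\Bigl(\frac A2+C\Bigr)w(t)Z .
\]
For $t>N-3L$ the same bound holds because $|h_t|\le w(t)$.
Thus $A\le A/2+C$. Since $A$ is finite, $A\le C$, and then $S\le C$.

By~\eqref{eq:w}, this proves Theorem~\ref{thm:main} for disk pairs.
For a fan on a wall, apply~\eqref{eq:rec} once and use the first bound of
Lemma~\ref{lem:tilt}. \qed

\section{Geometry of a flight}\label{sec:geom}

Here we prove Propositions~\ref{prop:dir}--\ref{prop:match}. Nothing from
Section~\ref{sec:proof} is used, and the letter $s$ no longer denotes a time.

\subsection{Unfolding and proof of Proposition~\ref{prop:dir}}\label{sec:unfold}
Tile the plane by mirror images $\Omega_z$, $z\in\bZ^2$, of $\Omega=\Omega_0$, and
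put $|z|=|z_1|+|z_2|$. An orbit that starts at time $t$ unfolds into a ray until it
hits a disk. If the ray enters $\Omega_z$, it does so after $|z|$ wall collisions.
So we place in $\Omega_z$ the mirror image of the configuration $Q_{t+|z|}$, and
say that its disks have \emph{index} $|z|+1$. This gives a fixed planar array of
disks, at distance at least $d$ from each other and from the edges of the tiling.
The flight ends at the first disk met by the ray, and $\tau_t$ is the index of
that disk. Indices do not decrease along a ray.

Let $\Gamma=2\ell_1\bZ\times2\ell_2\bZ$. For $v\in\Gamma$, let $x_v$ be the centre of
the copy of the first disk in the cell $\Omega+v$. For an $\eps$-slow sequence,
\begin{equation}\label{eq:centres}
|x_v-v|\le\diam\Omega,\qquad |x_v-x_{v'}-(v-v')|\le C\eps|v-v'| .
\end{equation}
We claim that each direction $\omega_0$ has a neighbourhood in which, for small
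enough $\eps$, every ray with $\vartheta=|\omega-\omega_0|>0$ meets a disk within
distance $C_{\omega_0}/\vartheta$. The proposition then follows by compactness of
the circle.

Suppose that $e(\omega_0)$ is not parallel to a nonzero vector of $\Gamma$.
The linear flow on $\bR^2/\Gamma$ in this direction is minimal. So there is $\ell$
such that every segment of length $\ell$, with direction close enough to $\omega_0$,
passes within $a_1/2$ of the set $x_0+\Gamma$. For small $\eps$,
\eqref{eq:centres} shows that the ray enters a disk within distance $\ell$.

Suppose instead that $e(\omega_0)$ is parallel to $v\in\Gamma\setminus\{0\}$.
For $u\in\Gamma$, the row of centres $x_{u+jv}$, $j\in\bZ$, lies in the strip of
half-width $\diam\Omega$ around $u+\bR v$. These strips recur at bounded spacing.
We can therefore choose $u$ so that the ray crosses the whole strip between the
distances $1/\vartheta$ and $C_{\omega_0}/\vartheta$ from its starting point, with
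a margin of $1$ on each side. Along this stretch, the signed distance from
$x_{u+jv}$ to the line of the ray changes sign. By~\eqref{eq:centres}, it changes by
at most $|v|(\vartheta+C\eps)<a_1$ when $j$ increases by one. Hence some centre is
closer than $a_1$ to the ray, which proves the claim. \qed

\subsection{The collision formulas}
Fix a curve or a fan $W$, with $o,p,q,y$ as in Section~\ref{sec:setup}.
Let $B$ be a disk of the array, other than the one from which $W$ starts, with
centre $o_B$ and radius $b$. The signed distance from $o_B$ to the line with
parameter $\omega$ is $s=s_B=p-(o_B-o)\cdot e^\perp$. We have
\begin{equation}\label{eq:s}
s'=p'+(o_B-o)\cdot e\ge(o_B-q)\cdot e,\qquad s''=p''+p-s .
\end{equation}
Say that $B$ is \emph{ahead} if $(o_B-o)\cdot e>0$. If $W$ is a curve, we also
allow $B$ to be a vertex of the tiling, with $b=0$.

\begin{lem}\label{lem:ahead}
Where $|s|\le b+d/2$, the quantity $(o_B-o)\cdot e$ does not vanish. The set of
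$\omega\in I$ for which $B$ is ahead and $|s|\le b+d/2$ consists of at most two
intervals, and $s'\ge d/2$ on it.
\end{lem}

\begin{proof}
If $|s|\le b+d/2$, the point of the line nearest to $o_B$ is at distance at least
$d/2$ from the starting disk, or from the starting point on the wall. So either
$(o_B-q)\cdot e\ge d/2$ or $(o_B-o)\cdot e\le-d/2$. If $B$ is ahead, the first
alternative holds, and $s'\ge d/2$ by~\eqref{eq:s}. The set where $B$ is ahead has
at most two components. On each of them, $s$ crosses every level in
$[-b-d/2,b+d/2]$ at most once, and only upwards.
\end{proof}

The ray meets a disk $B$ exactly when $B$ is ahead and $|s|\le b$. In that case let
$H=\sqrt{b^2-s^2}$, and let $\ell$ be the distance along the ray from $q$ to $B$.
Then $(o_B-q)\cdot e=\ell+H$. If $B$ has index $n$, it follows that
\begin{equation}\label{eq:bounds}
s'\ge H+\ell,\qquad\ell\ge\max\{d,cn\},\qquad|s''|\le D+2a_* .
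\end{equation}
Also $|s'|\le Cn$ on all of $I$. If a ray meets two disks $B$ and $B'$, then
$|(o_B-o_{B'})\cdot e|\ge d$, and the sign of this product gives their order.

Define the pieces $I_i$ as the components of the open set of $\omega$ for which the
first disk met is met transversally. On a piece this disk $B=B_i$ is constant.
By Lemma~\ref{lem:ahead} and Proposition~\ref{prop:dir}, the pieces cover $I$ up to
a countable set. The law of reflection gives the outgoing coordinates
\[
\omega_1=\Theta(\omega)=\omega+\pi-2\arcsin(s/b),\qquad p_1=s .
\]
Thus $\Theta'=-1/G$, where by~\eqref{eq:bounds}
\begin{equation}\label{eq:G}
G=\frac H{2s'-H}\le\min\Bigl\{\frac1\Lambda,\frac{CH}{\tau_i}\Bigr\},\qquad
|G'|=\frac{2|s'H'-Hs''|}{(2s'-H)^2}\le\frac{C(|H'|+H)}{\tau_i}.
\end{equation}

We check that the image is a curve. Its slope is
\[
\frac{dp_1}{d\omega_1}=-\frac{H}{2-H/s'}\in[-H,-H/2].
\]
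So $\arcsin(p_1/b)$ has slope at most $-1/2$, and $\Theta(I_i)$ has length at most
$2\pi$. Moreover $|dH/d\omega_1|\le b$ and $|d(1/s')/d\omega_1|=G|s''|/s'^2$.
Differentiating the slope, we get
\[
\Bigl|\frac{d^2p_1}{d\omega_1^2}\Bigr|\le2b+G^3|s''|
\le2a_*+\Lambda^{-3}(D+2a_*)\le D .
\]
Folding back to $\Omega$ acts by $(\omega,p)\mapsto\pm(\omega,p)+(\text{const},0)$.
This preserves curves, variations and closeness, so we suppress it.

The new density satisfies $\rho_i\circ\Theta=\rho G$. Hence
$\sum_im(\rho_i)=m$ and $Z(\rho_i)=Z(\rho G1_{I_i})$.
Since $s$ is monotone on $I_i$, the function $H$ is unimodal there.
By~\eqref{eq:G}, every interval $J\subset I_i$ satisfies
\begin{equation}\label{eq:var}
Z(\rho G1_J)\le\bigl(\sup_JG+\Var_JG\bigr)Z(\rho1_J)
\le C\tau_i^{-1}\sup_JH\cdot Z(\rho1_J).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:growth}}
It remains to prove (a)--(c). The main point is that collisions which are far from
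grazing cannot accumulate.

\begin{lem}\label{lem:sep}
Let $\omega\in I_i$ and $\omega'\in I_j$, where $i\ne j$ and $\tau_i,\tau_j\le R$.
If $H\ge\delta$ at both points, then $|\omega-\omega'|\ge c\delta^2/R$.
\end{lem}

\begin{proof}
Suppose that $|\omega-\omega'|<c\delta^2/R$ with $c$ small. We have
$b-|s|\ge H^2/(2b)$ and $|s'|\le CR$. So all rays between $\omega$ and $\omega'$ meet
the interiors of both $B_i$ and $B_j$. If these disks were different, all those rays
would meet them in the same order. This is impossible, so $B_i=B_j$.

As $i\ne j$, some intermediate ray meets a disk $B'$ before $B_i$. The index of $B'$
is at most $R$. Consider the maximal interval around this ray on which the rays meet
$B'$. It contains neither $\omega$ nor $\omega'$, since $B'$ stays before $B_i$.
Therefore $s_{B'}$ increases across it by the diameter of $B'$. This forces
$|\omega-\omega'|\ge\min_k a_k/(CR)$, a contradiction for small $c$ because
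$\delta\le a_*$.
\end{proof}

Consider the pieces with $R\le\tau_i<2R$. By Proposition~\ref{prop:dir}, they lie in
boundedly many intervals of length $C/R$. Each endpoint of such a piece is an
endpoint of $I$ or a tangency with a disk of index less than $2R$. These disks lie
within bounded distance of finitely many segments of length $CR$, so there are at
most $CR$ of them. Each gives at most four tangencies by Lemma~\ref{lem:ahead}.
So there are at most $CR$ such pieces. Summing over dyadic ranges proves~(a).

Let $H_i=\sup_{I_i}H$. By Lemma~\ref{lem:sep}, at most $C\delta^{-2}$ of the same
pieces have $H_i>\delta$. Hence
\[
\sum_{R\le\tau_i<2R}H_i\le C\int_0^{a_*}\min\{R,\delta^{-2}\}\,d\delta\le CR^{1/2}.
\]
Now~\eqref{eq:var} and dyadic summation prove~(b).

For~(c), we choose $R$ large, then $\delta$ small, then $l$ small. Cut $I$ into
boundedly many intervals $J$ of length at most $l$, at continuity points of $\rho$
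where $|\rho|\le Cm/l$. Then $\sum_JZ(\rho1_J)\le Z+C_lm$.

Fix $J$. Among the pieces with $\tau_i<R$, at most one has $H\ge\delta$ somewhere on
$I_i\cap J$, by Lemma~\ref{lem:sep}. For that piece we use $G\le\Lambda^{-1}$.
Also $s$ varies by at most $CRl$ on $I_i\cap J$, so~\eqref{eq:G} gives
$\Var_{I_i\cap J}G\le C(Rl)^{1/2}$. For the other pieces we use~(a)
and~\eqref{eq:var}. The result is
\[
\sum_{\tau_i<R}Z(\rho G1_{I_i\cap J})
\le\bigl(\Lambda^{-1}+C(Rl)^{1/2}+CR\delta\bigr)Z(\rho1_J).
\]
Sum over $J$, using subadditivity of $Z$, and add the bound~(b). The coefficient of
$Z$ is at most $\Lambda^{-1}+C(Rl)^{1/2}+CR\delta+CR^{-1/2}$, which is less than $1$
for our choices. This proves~(c). \qed

\subsection{Proof of Proposition~\ref{prop:match}}
Tildes denote quantities attached to $\tW$. For every disk,
$\tilde s-s=\tilde p-p$ is at most $\Delta$ in absolute value. Assume that $J=J_i$
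is nonempty. Let $J^+$ be $I_i$ without the closed $\delta/2$-neighbourhoods of its
endpoints, and let $B=B_i$. We take $\Delta_0$ as small as needed.

On $I_i$ we have $|s|<b$ and $s'\ge d$. Therefore on $J^+$,
\begin{equation}\label{eq:depth}
b-|s|\ge d\delta/2,\qquad b-|\tilde s|\ge d\delta/4,\qquad
H^2,\widetilde H^2\ge c\delta .
\end{equation}
In particular the rays of $\tW|_{J^+}$ meet $B$. Suppose that one of them, with
parameter $\omega$, meets another disk $B'$ of radius $b'$ earlier. Then $B'$ is
ahead, $|s_{B'}(\omega)|\le b'+\Delta$, and $(o_B-o_{B'})\cdot e(\omega)\ge d$.
By Lemma~\ref{lem:ahead}, a ray of $W$ with parameter $\omega_*$,
$|\omega_*-\omega|\le2\Delta/d$, meets $B'$. This $\omega_*$ lies in $I_i$.
Since $|o_B-o_{B'}|\le C\Delta^{-1/8}$, we still have
$(o_B-o_{B'})\cdot e(\omega_*)>0$. So this ray meets $B'$ before $B$, a
contradiction. Thus $J^+$ lies in a piece of $\tW$ with the same disk $B$.
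Let $\tW_i$ be the image of $\tW|_{J^+}$.

Let $\omega\in J$, and let $\Sigma=[\omega-2\Delta/d,\omega+2\Delta/d]\subset J^+$.
There is $\omega'$ with
\[
\tilde s(\omega')=s(\omega),\qquad
|\omega'-\omega|\le\Delta/\min_\Sigma\tilde s'\le\Delta/d .
\]
Then $\widetilde\Theta(\omega')-\Theta(\omega)=\omega'-\omega$.
Since $|\widetilde\Theta'|\ge\Lambda$, there is $\sigma(\omega)\in\Sigma$ with
\[
\widetilde\Theta(\sigma(\omega))=\Theta(\omega),\qquad
|\sigma(\omega)-\omega'|\le\Lambda^{-1}|\omega'-\omega| .
\]
By~\eqref{eq:bounds}, the vertical distance between the images at $\Theta(\omega)$ is
\begin{equation}\label{eq:contract}
|\tilde s(\sigma(\omega))-s(\omega)|
\le\frac\Delta\Lambda\cdot\frac{\max_\Sigma\tilde s'}{\min_\Sigma\tilde s'}
\le\frac\Delta\Lambda(1+C\Delta)\le\frac\Delta{\Lambda_1},
\end{equation}
where $\Lambda_1=\Lambda^{1/2}$.

Let $V_i$ and $\widetilde V_i$ be the parts of $W_i$ and $\tW_i$ over $\Theta(J)$,
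and let $\psi_i=\rho_i1_{\Theta(J)}$. Let $\tilde\rho\,d\omega$ be the image of
$\rho1_J\,d\omega$ under $\widetilde\Theta$, and put $\chi_i=\psi_i-\tilde\rho$.
The identity in the proposition holds by construction, and $Z(\chi_i)\le CZ$
by~\eqref{eq:var}.

It remains to bound $m(\chi_i)$. The function $\tilde p-p$ is bounded by
$\Delta=\delta^2$, and its second derivative by $2D$. Taylor's formula on an
interval of length $\delta$ gives $|\tilde p'-p'|\le C\delta$ on $J$.
Hence $|\tilde s'\circ\sigma-s'|\le C\delta$. By~\eqref{eq:depth}
and~\eqref{eq:contract}, $|\widetilde H\circ\sigma/H-1|\le C\Delta/\delta=C\delta$.
Since $2s'-H\ge2d$, it follows that $\sigma'=\widetilde G\circ\sigma/G$ satisfies
$|\sigma'-1|\le C\delta$. Changing variables, we find
\[
m(\chi_i)=\int_J\bigl|\rho-(\rho1_J)\circ\sigma\cdot\sigma'\bigr|\,d\omega
+\int_{J\setminus\sigma(J)}|\rho|\,d\omega .
\]
As $\sigma$ moves points by at most $2\Delta/d$, we have
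$\int_J|\rho1_J-(\rho1_J)\circ\sigma|\,d\omega\le C\Delta Z$, and
$J\setminus\sigma(J)$ has length at most $C\Delta$.
Therefore $m(\chi_i)\le C\delta Z$. \qed

\begin{thebibliography}{99}

\bibitem{AHNTV} R.~Aimino, H.~Hu, M.~Nicol, A.~T\"or\"ok, S.~Vaienti,
\emph{Polynomial loss of memory for maps of the interval with a neutral fixed point,}
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 793--806.

\bibitem{BMT} H.~Bruin, I.~Melbourne, D.~Terhesiu,
\emph{Sharp polynomial bounds on decay of correlations for multidimensional
nonuniformly hyperbolic systems and billiards,}
Ann. H. Lebesgue \textbf{4} (2021), 407--451.

\bibitem{CD} N.~Chernov, D.~Dolgopyat, \emph{Brownian Brownian motion~I,}
Mem. Amer. Math. Soc. \textbf{198} (2009), no.~927.

\bibitem{CM} N.~Chernov, R.~Markarian, \emph{Chaotic billiards,}
Math. Surveys Monogr. \textbf{127}, Amer. Math. Soc. (2006).

\bibitem{CZ05} N.~Chernov, H.-K.~Zhang,
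\emph{Billiards with polynomial mixing rates,}
Nonlinearity \textbf{18} (2005), 1527--1553.

\bibitem{CZ08} N.~Chernov, H.-K.~Zhang,
\emph{Improved estimates for correlations in billiards,}
Comm. Math. Phys. \textbf{277} (2008), 305--321.

\bibitem{DL08} M.F.~Demers, C.~Liverani,
\emph{Stability of statistical properties in two-dimensional piecewise hyperbolic maps,}
Trans. Amer. Math. Soc. \textbf{360} (2008), 4777--4814.

\bibitem{DL23} M.F.~Demers, C.~Liverani,
\emph{Projective cones for sequential dispersing billiards,}
Comm. Math. Phys. \textbf{401} (2023), 841--923.

\bibitem{DL26} M.F.~Demers, C.~Liverani,
\emph{Recent progress in the application of transfer operators to dispersing billiards,}
arXiv:2606.10155 (2026).

\bibitem{DZ11} M.F.~Demers, H.-K.~Zhang,
\emph{Spectral analysis of the transfer operator for the Lorentz gas,}
J. Mod. Dyn. \textbf{5} (2011), 665--709.

\bibitem{DZ13} M.F.~Demers, H.-K.~Zhang,
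\emph{A functional analytic approach to perturbations of the Lorentz gas,}
Comm. Math. Phys. \textbf{324} (2013), 767--830.

\bibitem{KL} A.~Korepanov, J.~Lepp\"anen,
\emph{Improved polynomial rates of memory loss for nonstationary intermittent
dynamical systems,} arXiv:2410.20994 (2024).

\bibitem{M09} I.~Melbourne, \emph{Decay of correlations for slowly mixing flows,}
Proc. Lond. Math. Soc. \textbf{98} (2009), 163--190.

\bibitem{MT} I.~Melbourne, D.~Terhesiu,
\emph{Decay of correlations for non-uniformly expanding systems with general return times,}
Ergodic Theory Dynam. Systems \textbf{34} (2014), 893--918.

\bibitem{OSY} W.~Ott, M.~Stenlund, L.-S.~Young,
\emph{Memory loss for time-dependent dynamical systems,}
Math. Res. Lett. \textbf{16} (2009), 463--475.

\bibitem{R} M.~Rychlik, \emph{Bounded variation and invariant measures,}
Studia Math. \textbf{76} (1983), 69--80.

\bibitem{SYZ} M.~Stenlund, L.-S.~Young, H.-K.~Zhang,
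\emph{Dispersing billiards with moving scatterers,}
Comm. Math. Phys. \textbf{322} (2013), 909--955.

\end{thebibliography}
\end{document}
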